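\documentclass[aps,10pt,prb,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\left[#1\right]_\theta}

\begin{document}

\title{Exact obstruction to a current algebra at the integer quantum Hall transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The marginal scaling scenario for the integer quantum Hall transition rests on a conformal field theory in which the Kubo current splits into holomorphic and antiholomorphic parts. Simulations have not been able to decide whether this theory is correct, because its corrections to scaling are logarithmic. We show that it cannot describe the mean conductivity tensor of the Chalker--Coddington network. For a critical cylinder of any circumference $W$, we prove that the mean Landauer conductance $g_{xx}$ along the axis and the mean Kubo conductance $g_{yy}$ around it obey $g_{yy}(2L)\ge[1-g_{xx}(L)]^2/[43\,g_{xx}(L)]$ whenever $g_{xx}(L)\le1$. A holomorphic current makes $g_{yy}$ exactly linear in $L/W$, while the same theory predicts an exponentially small $g_{xx}$. The two predictions violate the bound for $L/W\ge15$. Since the bound does not involve $W$, no correction to scaling can remove the conflict, however slowly it decays. The argument excludes a current algebra of any level in which long cylinders are insulating, and a similar bound holds for multichannel networks. It does not determine the localization length exponent.
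\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a strong magnetic field, disorder localizes almost all states of non-interacting electrons in two dimensions, and the Hall conductivity is locked to an integer. (All conductances are in units of $e^2/h$.) Neighboring plateaus meet at the integer quantum Hall transition (IQHT), where the localization length diverges.\cite{Huckestein,EversMirlin} Two-parameter scaling\cite{Khmelnitskii,Pruisken} attributes the transition to a fixed point with half-integer $\sigma_{xy}$. Simulations of the Chalker--Coddington (CC) network\cite{CC} give a localization length exponent $\nu\approx2.6$, accompanied by unusually slow corrections to scaling.\cite{SlevinOhtsuki}

Zirnbauer\cite{Z19,Z21} has proposed that the fixed point is a deformed $\mathrm{GL}(r|r)$ Wess--Zumino--Witten (WZW) model of level $n=4$. Its leading perturbations are marginal, so that $\nu^{-1}=0$ and the flow into the fixed point is logarithmic. The starting point of the proposal is that the non-local conductivity of the critical network is a correlation function of holomorphic and antiholomorphic currents. From this follow the fixed-point conductivity $\sigma^\ast=n/2\pi=2/\pi$ and a closed formula for the mean conductance of a cylinder.

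Dresselhaus, Sbierski, and Gruzberg\cite{DSG21} compared these predictions with simulations and reported evidence for marginal scaling. They found a slow flow of the conductance consistent with a cubic beta function, although the fitted coefficient was $|b_1|\approx45$ for short cylinders and $|b_1|\approx1.2$ for long ones. The same authors later obtained a scaling collapse with $\nu=2.609(7)$, and noted that it leaves the question open.\cite{DSG22} Multifractal spectra have been found to deviate from the parabola predicted by the WZW model.\cite{Obuse,EMM,KCGM} Most recently, Mu, Saberi, and Zirnbauer\cite{MSZ} attributed such deviations to a finite-volume dressing factor and to corrections of order $1/\ln L$, and found agreement with the level-4 current algebra.

There are also older analytical objections. Chamon, Mudry, and Wen\cite{CMW} showed that current algebras with the full supergroup symmetry have infinitely many relevant perturbations. Read and Saleur\cite{ReadSaleur} showed that such algebras are absent in related solvable models. The proposal of Ref.~\onlinecite{Z19} uses an algebra of half the rank and was constructed to avoid both objections.

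The difficulty in testing the proposal is that logarithmic corrections can account for a discrepancy at any accessible size. In this work we derive a constraint that holds at every size. We consider a cylinder of length $L$ and circumference $W$ between ideal leads. Besides the mean Landauer conductance $g_{xx}(L)$ we use the mean conductance $g_{yy}(L)$ around the cylinder, which measures the heat produced by a slowly varying Aharonov--Bohm flux. For the critical CC network we prove that
\begin{equation}
g_{yy}(2L)\;\ge\;\frac{[1-g_{xx}(L)]^2}{43\,g_{xx}(L)}
\label{eq:main}
\end{equation}
for all even $L$ and $W$ with $g_{xx}(L)\le1$. The current algebra violates this inequality by a factor that grows exponentially with $L/W$.

In Sec.~\ref{sec:CA} we state the postulates of the current algebra and show that they make $g_{yy}$ exactly Ohmic. Section~\ref{sec:models} defines the networks and their conductances. We prove Eq.~\eqref{eq:main} and its multichannel version in Sec.~\ref{sec:bound}, and compare them with the field theory in Sec.~\ref{sec:failure}. Section~\ref{sec:conclusion} discusses what this implies for marginal scaling. Three auxiliary results are proved in the appendices.

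\section{Conductances in the current algebra}
\label{sec:CA}

Let $x$ run along the cylinder and $y\equiv y+W$ around it. We write $s=L/W$, which is the inverse of the aspect ratio $a$ of Ref.~\onlinecite{DSG21}. A weak electric field, viewed as a one-form $v$, dissipates the mean power
\begin{equation}
K[v]=\int d^2r\,d^2r'\,v_\mu(\bm r)\,\sigma_{\mu\nu}(\bm r,\bm r')\,v_\nu(\bm r'),
\label{eq:Kcont}
\end{equation}
where $\sigma_{\mu\nu}$ is the disorder-averaged non-local conductivity.\cite{BarangerStone} A unit voltage between the leads and a unit electromotive force around the cylinder give
\begin{equation}
g_{xx}=K[dx/L],\qquad g_{yy}=K[dy/W].
\label{eq:twog}
\end{equation}

We say that the transition is described by a \emph{current algebra} if, for $W\to\infty$ at fixed $s$, the response of the network converges to Eq.~\eqref{eq:Kcont} with a kernel that has the following two properties.

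(P1) For $\bm r\ne\bm r'$, the kernel is a two-point function of currents $J\,dz+\bar J\,d\bar z$ with $\partial_{\bar z}J=\partial_z\bar J=0$. In each argument it is therefore free of curl as well as of divergence. Its double pole and contact term at $\bm r=\bm r'$ are those of the infinite plane.

(P2) An ideal lead is a Dirichlet boundary, so the current tangential to it vanishes.

Property (P1) is the central claim of Refs.~\onlinecite{Z19,Z21}. Property (P2) expresses the pinning of the WZW field at an absorbing contact. In the plane, the double pole and current conservation fix the kernel in momentum space to be
\begin{equation}
\sigma^\ast\left(\delta_{\mu\nu}-k_\mu k_\nu/k^2\right),\qquad \sigma^\ast=n/2\pi .
\label{eq:plane}
\end{equation}

The prediction\cite{Z21} for the Landauer conductance, which was tested in Ref.~\onlinecite{DSG21}, is
\begin{align}
g^\ast_{xx}(s)&=\frac{\sigma^\ast}{s}\sum_{m\in\mathbb Z}(-1)^m e^{-\pi^2m^2\sigma^\ast/s}
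\nonumber\\
&=2\sqrt{\frac{\sigma^\ast}{\pi s}}\,\sum_{m\ge0}e^{-(m+1/2)^2s/\sigma^\ast}.
\label{eq:gxxstar}
\end{align}
The second form follows by Poisson summation and shows that long cylinders are insulating.

The transverse conductance needs no further input from the WZW model. Define
\begin{equation}
C(x,x')=\oint dy\oint dy'\,\sigma_{yy}(\bm r,\bm r').
\end{equation}
For $x\ne x'$, (P1) gives $\partial_x\sigma_{yy}=\partial_y\sigma_{xy}$, and hence $\partial_xC=0$. By (P2), $C$ vanishes when $x$ lies at either lead. Thus $C(x,x')=0$ for all $x\ne x'$. What remains is a delta function, whose weight is set by the short-distance singularity. Putting $k_y=0$ in Eq.~\eqref{eq:plane}, we find $C=\sigma^\ast W\delta(x-x')$ and
\begin{equation}
g^\ast_{yy}(s)=\sigma^\ast s\qquad\text{for all }s.
\label{eq:gyystar}
\end{equation}
The corresponding integral of $\sigma_{xx}$ is also constant for $x\ne x'$, but (P2) does not force this constant to vanish. That is why Eq.~\eqref{eq:gxxstar} can depart from Ohm's law while Eq.~\eqref{eq:gyystar} cannot.

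The result is insensitive to the freedom of adding a magnetization current $\epsilon_{\mu\nu}\partial_\nu m$ to the current operator. Both forms in Eq.~\eqref{eq:twog} are closed, so such a term reduces to the values of $m$ at the leads, where the field is pinned.

\section{Network models}
\label{sec:models}

We place nodes at the integer points $(x,y)$ with $x+y$ even, $1\le x\le L$, and $y$ taken modulo $W$. Both $L$ and $W$ are even. Links run diagonally between neighboring nodes. A node in an odd column has incoming links from the southwest and northeast, and a node in an even column has them from the northwest and southeast. The sample ends in half-links at $x=1/2$ and $x=L+1/2$, which are alternately incoming and outgoing and represent the ideal leads.

Each link and half-link carries $M$ channels and an independent Haar-random $\mathrm U(M)$ matrix. Each node carries a fixed unitary matrix that depends only on the parity of its column. We assume that its blocks for transmission in the $\pm x$ directions are invertible. The standard model (CC1) has $M=1$, with transmission probability $p$ in odd columns and $1-p$ in even columns, and is critical at $p=1/2$. The two-channel model (CC2)\cite{LeeChalker} studied in Ref.~\onlinecite{DSG21} is a case with $M=2$.

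We write the scattering matrix as
\begin{equation}
S=\begin{pmatrix}r&t'\\ t&r'\end{pmatrix},
\end{equation}
where $r$ and $t$ act on waves incident from the left. The conductance of a sample is $g=\Tr t^\dagger t=\Tr t'^\dagger t'$, and $g_{xx}=\E g$, where $\E$ is the disorder average.

To couple the network to a one-form $v$, we multiply the matrix on link $\ell$ by $e^{i\phi v_\ell}$, where $v_\ell=\int_\ell v$. With $D=-i\partial_\phi$, the dissipated power is\cite{AEGS,Cohen}
\begin{align}
K[v]&=\tfrac12\,\E\Tr(DS)^\dagger(DS)
\nonumber\\
&=\sum_{\ell,\ell'}v_\ell v_{\ell'}\left(\E|R_{\ell\ell'}|^2-\tfrac12\delta_{\ell\ell'}\right).
\label{eq:Kubo}
\end{align}
Here $R$ is the Green's function of the open network, and $\ell$ includes the channel index. The second line is derived in Appendix~\ref{app:Kubo}. It is the lattice form of Eq.~\eqref{eq:Kcont}, and $\E|R_{\ell\ell'}|^2$ is the response function to which (P1) refers. For $v=dx/L$ the blocks $t,t'$ acquire phases $e^{\pm i\phi}$ and $r,r'$ are unchanged, so $K=\E g$ as required.

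From now on $v=dy/W$, so that $\phi$ is the Aharonov--Bohm phase. A path of net transverse displacement $\Delta y$ acquires the factor $e^{i\phi\Delta y/W}$. Consequently
\begin{equation}
S(\phi+2\pi)=Z_{\rm out}\,S(\phi)\,Z_{\rm in}^{-1},
\label{eq:period}
\end{equation}
where the diagonal matrices $Z$ have entries $e^{2\pi iy/W}$ evaluated at the ends of the half-links. For matrices that transform in this way we define
\begin{equation}
\langle X,Y\rangle=\int_0^{2\pi}\frac{d\phi}{2\pi}\Tr X^\dagger Y,\qquad\|X\|^2=\langle X,X\rangle,
\end{equation}
and write $\bar g=\|t\|^2$ for the flux-averaged conductance. The flux can be absorbed in the random link matrices, so
\begin{equation}
g_{xx}=\E\bar g,\qquad g_{yy}=\tfrac12\,\E\|DS\|^2 .
\end{equation}

Finally, we introduce the \emph{Hall numbers} of the two ends,
\begin{equation}
h=\langle r,Dr\rangle,\qquad h'=\langle r',Dr'\rangle .
\end{equation}
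They are real because $\Tr r^\dagger r$ is periodic in $\phi$. Up to a sign, $h$ is the contribution of the reflected waves to the charge pumped per flux quantum.\cite{Laughlin,Brouwer} For a perfect insulator it is the winding number of $\det r$, the scattering invariant of the Hall plateau.\cite{BGO,Fulga}

Incoming and outgoing half-links alternate at unit spacing, so Eq.~\eqref{eq:period} gives
\begin{equation}
\det r(\phi+2\pi)=(-1)^M\det r(\phi),
\label{eq:antiper}
\end{equation}
and likewise for $r'$. In our gauge the plateau values of $h$ therefore form the set $\Lambda=\mathbb Z+M/2$. The two plateaus of the CC1 have $h=\pm1/2$. We measure the distance of the ensemble from a plateau by
\begin{equation}
d(L)=\dist(\E h,\Lambda)\in[0,\tfrac12].
\end{equation}

\section{Exact bound on the transverse conductance}
\label{sec:bound}

The mechanism is as follows. The two halves of a long critical cylinder are independent insulators, and they may lie on different plateaus. When they do, a chiral mode encircles the cylinder between them. The flux drives a level of this mode through the Fermi energy and produces a resonance in $S(\phi)$. The resonance is narrow because both halves transmit poorly, and a narrow resonance makes $\|DS\|$ large. This resembles the enhancement of the Kubo conductance by persistent currents in nearly isolated rings.\cite{TrivediBrowne} The proof below does not need to identify individual resonances.

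\medskip
\noindent\textbf{Theorem 1.} \emph{Let $L$ and $W$ be even. For the CC1 at $p=1/2$,}
\begin{equation}
\sqrt{43\,g_{xx}(L)\,g_{yy}(2L)}\;\ge\;1-g_{xx}(L).
\label{eq:thmA}
\end{equation}
\emph{For every network of Sec.~\ref{sec:models},}
\begin{equation}
\sqrt{70\,g_{xx}(L)\,g_{yy}(2L)}\;\ge\;2d(L)-g_{xx}(L).
\label{eq:thmB}
\end{equation}

We use two facts that hold for every disorder realization. First, the full scattering matrix has no net winding,
\begin{equation}
\langle S,DS\rangle=0 .
\label{eq:nowinding}
\end{equation}
Second, the Hall number is nearly quantized unless the sample conducts well or is very sensitive to the flux:
\begin{equation}
2\dist(h,\Lambda)\le\bar g+\pi\sqrt{e\,\bar g}\;\|Dr\| .
\label{eq:quant}
\end{equation}
Here $e$ is Euler's number, and the same inequality holds for $h'$ and $r'$. These facts are proved in Appendices~\ref{app:Kubo} and \ref{app:quant}.

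Cut the cylinder of length $2L$ into a left half $A$ and a right half $B$. We may write the Haar matrix on each cut link as a product of two independent Haar matrices. Then $A$ and $B$ are independent samples of length $L$ with the same distribution.

Next, multiply every cut link by a common phase $z=e^{i\theta}$. This does not change the ensemble. We denote the average over $\theta$ by $\av{\cdots}$. Sorting paths by the number of times they cross the cut gives
\begin{equation}
S=\begin{pmatrix}r_A&0\\0&r'_B\end{pmatrix}+F,\qquad
F=\sum_{k\ge0}z^{k+1}\,YQ^kX,
\label{eq:split}
\end{equation}
where
\begin{equation*}
X=\begin{pmatrix}t_A&0\\0&t'_B\end{pmatrix},\;\;
Q=\begin{pmatrix}0&r'_A\\r_B&0\end{pmatrix},\;\;
Y=\begin{pmatrix}0&t'_A\\t_B&0\end{pmatrix}.
\end{equation*}
The series and its $\phi$ derivative converge uniformly, because reflection matrices have operator norm less than one (Appendix~\ref{app:Kubo}).

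Unitarity of $S_A$ and $S_B$ gives $Y^\dagger Y=1-Q^\dagger Q$. The $\theta$ average of $F^\dagger F$ is then a telescoping sum,
\begin{equation}
\av{F^\dagger F}=\sum_{k\ge0}X^\dagger Q^{\dagger k}(1-Q^\dagger Q)Q^kX=X^\dagger X.
\label{eq:flux}
\end{equation}
The two terms of $S$ in Eq.~\eqref{eq:split} contain different powers of $z$, so their cross terms average to zero. Together with Eqs.~\eqref{eq:flux} and \eqref{eq:nowinding}, this yields three identities for fixed $A$ and $B$:
\begin{align}
\av{\|F\|^2}&=\bar g_A+\bar g_B,
\label{eq:id1}\\
\av{\langle F,DF\rangle}&=-(h_A+h'_B),
\label{eq:id2}\\
\av{\|DF\|^2}&=\av{\|DS\|^2}-\|Dr_A\|^2-\|Dr'_B\|^2 .
\label{eq:id3}
\end{align}
The sum $h_A+h'_B$ vanishes when the halves are perfect insulators on the same plateau. Equation~\eqref{eq:id2} says that any mismatch must be carried by the waves that reach the cut.

Abbreviate $G=g_{xx}(L)$, $G_\perp=g_{yy}(2L)$, $\rho=\E\|Dr_A\|^2$, and $\rho'=\E\|Dr'_B\|^2$. The Cauchy--Schwarz inequality, applied to Eq.~\eqref{eq:id2} with respect to $\phi$, $\theta$, and the disorder, gives
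\begin{equation}
\E|h_A+h'_B|\le\sqrt{2G}\,\sqrt{2G_\perp-\rho-\rho'} .
\label{eq:CS}
\end{equation}
This step is related to the bound on pumped charge by dissipation due to Avron \emph{et al.}\cite{AEGS} The difference is that we apply it to $F$ alone, whose weight is $\bar g_A+\bar g_B$ and not the number of channels. Averaging Eq.~\eqref{eq:quant} gives in the same way
\begin{equation}
2\,\E\dist(h'_B,\Lambda)\le G+\pi\sqrt{eG\rho'} .
\label{eq:quantav}
\end{equation}
It remains to show that the left-hand sides of Eqs.~\eqref{eq:CS} and \eqref{eq:quantav} cannot both be small.

\emph{Critical CC1.} The glide reflection $(x,y)\mapsto(2L+1-x,\,y+1)$ maps the directed network to itself. It preserves $dy$, exchanges $A$ with $B$, and exchanges odd with even columns. At $p=1/2$ all node matrices agree up to phases, which can be absorbed in the links. Hence $\rho=\rho'$, and $h_A$ and $h'_B$ are independent and identically distributed.

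For two such variables $\xi,\eta$ one has $\E|\xi+\eta|\ge\E|\eta|$. Indeed, with $\chi_u(\xi)=\operatorname{sgn}(\xi)\,\mathbf 1_{|\xi|>u}$,
\begin{equation*}
|\xi+\eta|-|\xi-\eta|=2\int_0^\infty\chi_u(\xi)\chi_u(\eta)\,du ,
\end{equation*}
which has mean $2\int(\E\chi_u)^2du\ge0$. Adding $|\xi+\eta|+|\xi-\eta|\ge2|\eta|$ proves the claim.

Since $\Lambda=\mathbb Z+1/2$, we also have $|h'_B|+\dist(h'_B,\Lambda)\ge1/2$. Therefore
\begin{align}
1&\le2\,\E|h_A+h'_B|+2\,\E\dist(h'_B,\Lambda)
\nonumber\\
&\le G+\sqrt G\left(4\sqrt{G_\perp-\rho}+\pi\sqrt{e\rho}\right)
\nonumber\\
&\le G+\sqrt{(16+e\pi^2)\,GG_\perp}.
\end{align}
As $16+e\pi^2<43$, this proves Eq.~\eqref{eq:thmA}, and with it Eq.~\eqref{eq:main}.

\emph{General networks.} Because $\Lambda=-\Lambda$, every real $u$ satisfies $d\le\E|h_A+u|+\dist(u,\Lambda)$. We set $u=h'_B$, which is independent of $h_A$, and average. Dropping $\rho\ge0$ in Eq.~\eqref{eq:CS}, we obtain
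\begin{align}
2d&\le G+\sqrt G\left(\sqrt8\sqrt{2G_\perp-\rho'}+\pi\sqrt{e\rho'}\right)
\nonumber\\
&\le G+\sqrt{(16+2e\pi^2)\,GG_\perp}.
\end{align}
As $16+2e\pi^2<70$, this proves Eq.~\eqref{eq:thmB}. \hfill$\square$

\section{Failure of the current algebra at criticality}
\label{sec:failure}

Theorem 1 contains no reference to $W$. It therefore holds for any limit of the conductances as $W\to\infty$ at fixed $s$, whatever the rate of convergence. If the WZW model described the critical CC1, Eqs.~\eqref{eq:gxxstar} and \eqref{eq:gyystar} would have to satisfy it. With $\sigma^\ast=2/\pi$ they give
\begin{equation}
g^\ast_{xx}(s)\,g^\ast_{yy}(2s)=\frac{8\sqrt2}{\pi^2}\sqrt s\;e^{-\pi s/8}\left(1+e^{-\pi s}+\dots\right).
\label{eq:product}
\end{equation}
At $s=15$ we have $g^\ast_{xx}\approx6.4\times10^{-4}$, and the product is $0.0123$. Equation~\eqref{eq:thmA} requires at least $0.0232$. The product decreases further with $s$, and at $s=40$ it is too small by a factor of more than $10^4$. \emph{Hence Eqs.~\eqref{eq:gxxstar} and \eqref{eq:gyystar} cannot both be scaling limits of the critical CC1.}

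The conflict does not depend on the level $n=4$ or on the precise form of Eq.~\eqref{eq:gxxstar}. Appendix~\ref{app:decay} shows, for every network of Sec.~\ref{sec:models} and every even $L_0$, that
\begin{equation}
g_{xx}(L_0)\le10^{-4}\;\;\Longrightarrow\;\;g_{xx}(kL_0)\le4\times10^{-4}\,2^{-k}
\label{eq:decay}
\end{equation}
for all integers $k\ge1$. Inserting this in Eq.~\eqref{eq:main} gives our second result.

\medskip
\noindent\textbf{Theorem 2.} \emph{For the CC1 at $p=1/2$ and any even $W$, suppose that $g_{xx}(L_0)\le10^{-4}$ for one even length $L_0$. Then}
\begin{equation}
g_{yy}(2kL_0)\ge50\cdot2^k\qquad\text{\emph{for all} }k\ge1 .
\end{equation}

Suppose that the scaling limit of $g_{xx}$ falls below $10^{-4}$ at a single value of $s$. By Theorem 2, $g_{yy}$ then grows at least exponentially with $s$, uniformly in large $W$. This contradicts Eq.~\eqref{eq:gyystar} for every finite $\sigma^\ast$. \emph{No current algebra in which long cylinders are insulating can describe the critical CC1.} In particular, Eq.~\eqref{eq:gxxstar} falls below this threshold at $s=20$. If that formula is correct, the postulates behind it are false.

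Changing the boundary condition (P2) offers no plausible way out. By (P1) alone, $C(x,x')$ is constant on each side of the diagonal. It thus equals the correlation between the circulating currents at the two opposite ends of the cylinder. To satisfy Theorem 2, this correlation would have to grow exponentially with the distance between the ends.

For the CC2, one more input is needed, since its critical line is not fixed by symmetry. Two-parameter scaling places the Hall conductance of the fixed point midway between plateaus, so that $d\to1/2$. Equation~\eqref{eq:thmB} then requires the product \eqref{eq:product} to be at least $0.0142$ at $s=15$, and this fails as well. More generally, Eqs.~\eqref{eq:thmB} and \eqref{eq:decay} give exponential growth of $g_{yy}$ in any network whose long cylinders are insulating and whose $d$ stays away from zero.

\section{Conclusion and outlook}
\label{sec:conclusion}

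We have proved an inequality between the longitudinal and transverse conductances of network cylinders that holds at all sizes. The proof uses unitarity, the independence of the link disorder, and, for the CC1, self-duality. It shows that a critical cylinder that insulates along its axis must be an anomalously good conductor around it. Holomorphic currents cannot produce this behavior, because their circulation is conserved along the axis and vanishes at the leads.

The level-4 current algebra of Refs.~\onlinecite{Z19,Z21}, with its currents identified with the Kubo current, is therefore not the scaling limit of the CC network. That identification is the source of the value $\sigma^\ast=2/\pi$ and of Eq.~\eqref{eq:gxxstar}, and the marginality of the two scaling variables was argued within the same theory. The slow size dependence observed in Refs.~\onlinecite{DSG21,MSZ} cannot be a flow into this fixed point, and there is no reason to expect its beta functions to give the coefficient $b_1$ of the network.

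We have not shown that $\nu$ is finite, that the critical conductivity differs from $2/\pi$, or that the multifractal spectrum is non-parabolic. Any of these features of the proposal, and logarithmic corrections as well, might survive in a different field theory. Such a theory would need a Kubo current with nonvanishing curl, as in the supersymmetric models of Ref.~\onlinecite{ReadSaleur}.

Our constants are not optimal, and we report no simulations. It would be useful to compute $g_{yy}$ numerically from the flux dependence of $S$ and find the aspect ratio at which it departs from $\sigma^\ast s$. The average over long cylinders will require careful sampling of narrow resonances. It also remains to determine the true growth rate of $g_{yy}$, which we expect to be set by a negative multifractal dimension.

\appendix

\section{Kubo formula and total winding}
\label{app:Kubo}

Let $\Phi$ be the block-diagonal unitary of link matrices, including the factors $e^{i\phi v_\ell}$. Let $U$ describe scattering at the nodes, and let $P_{\rm in}$ and $P_{\rm out}$ project on the incoming and outgoing half-links. The one-step operator $\mathcal T=\Phi U$ satisfies
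\begin{equation}
\mathcal T^\dagger\mathcal T=1-P_{\rm out},\qquad\mathcal T\mathcal T^\dagger=1-P_{\rm in}.
\label{eq:partial}
\end{equation}

Since the transmission blocks of the nodes are invertible, a stationary wave that vanishes on all half-links at one end vanishes everywhere, column by column. This has two consequences. First, no nonzero incident wave is totally reflected, so $r$ and $r'$ have operator norm less than one. Second, $\mathcal T$ has spectral radius less than one, because by Eq.~\eqref{eq:partial} an eigenvector with a unimodular eigenvalue vanishes on all half-links. At fixed $L$ and $W$, both statements hold uniformly in the link matrices by compactness. Thus
\begin{equation}
R=(1-\mathcal T)^{-1},\qquad S=P_{\rm out}R\,\Phi P_{\rm in}
\end{equation}
are smooth and bounded, and all averages used in the text are finite.

Equation~\eqref{eq:partial} and $\mathcal TR=R\mathcal T=R-1$ give
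\begin{equation}
R^\dagger P_{\rm out}R=RP_{\rm in}R^\dagger=R+R^\dagger-1\equiv\Xi .
\end{equation}
Regard $v$ as the diagonal matrix with entries $v_\ell$. From $R\Phi=(\Phi^{-1}-U)^{-1}$ we get $DS=P_{\rm out}RvR\,\Phi P_{\rm in}$, and therefore
\begin{equation}
\Tr(DS)^\dagger(DS)=\Tr v\,\Xi\,v\,\Xi .
\end{equation}
The ensemble is invariant under multiplying $\Phi$ by a phase. Expanding $R$ in powers of $\mathcal T$ then shows that $\E R=1$ and $\E\,vRvR=v^2$. Hence
\begin{equation}
\E\Tr v\,\Xi\,v\,\Xi=2\,\E\Tr vRvR^\dagger-\Tr v^2,
\end{equation}
which is Eq.~\eqref{eq:Kubo}.

Next, $P_{\rm in}\mathcal T=0$ implies $P_{\rm in}\Xi=P_{\rm in}R^\dagger$, so that
\begin{equation}
\Tr S^\dagger DS=\Tr P_{\rm in}\Xi\,vR=\Tr v\,\Xi .
\end{equation}
For $v=dy/W$ we have $\Tr v=0$, since the displacements of the four half-links at each node add to zero. For $k\ge1$ we have $\Tr v\mathcal T^k=k^{-1}D\Tr\mathcal T^k$. Closed paths wind an integer number of times, so $\Tr\mathcal T^k$ is periodic in $\phi$. The flux average of $\Tr v\,\Xi$ therefore vanishes, which proves Eq.~\eqref{eq:nowinding}.

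\section{Approximate quantization of the Hall number}
\label{app:quant}

We prove Eq.~\eqref{eq:quant}. Since $2\dist(h,\Lambda)\le1$, we may assume $\bar g<1$. Let $T_j(\phi)\in[0,1]$ be the eigenvalues of $1-r^\dagger r$, so that $g=\sum_jT_j$. With a dot denoting $\partial_\phi$, define
\begin{equation}
f=e^{g/2-i\alpha}\det r,\qquad
\alpha(\phi)=\operatorname{Im}\int_0^\phi\Tr r^\dagger\dot r\,d\phi' .
\end{equation}
The phase $\alpha$ increases by $2\pi h$ per period, so by Eq.~\eqref{eq:antiper}
\begin{equation}
f(\phi+2\pi)=e^{-2\pi i(h-M/2)}f(\phi).
\label{eq:monodromy}
\end{equation}
The modulus of $f$ obeys
\begin{equation}
|f|^2=\prod_j(1-T_j)e^{T_j}\ge\prod_j(1-T_j^2)\ge1-g .
\label{eq:modulus}
\end{equation}

Using $\dot g/2=-\operatorname{Re}\Tr r^\dagger\dot r$, we find
\begin{equation}
\dot f=e^{g/2-i\alpha}\Tr\left[\left(\operatorname{adj}r-r^\dagger\det r\right)\dot r\right],
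\end{equation}
where $\operatorname{adj}r$ is the adjugate matrix. This formula holds at zeros of $\det r$ as well. By the singular value decomposition of $r$, the matrix in round brackets has singular values $T_j\prod_{k\ne j}\sqrt{1-T_k}$. Since $(1-T)e^T\le1$ and $T^2e^T\le eT$ on $[0,1]$,
\begin{align}
|\dot f|^2&\le\left(\Tr\dot r^\dagger\dot r\right)\sum_jT_j^2e^{T_j}\prod_{k\ne j}(1-T_k)e^{T_k}
\nonumber\\
&\le e\,g\Tr\dot r^\dagger\dot r .
\label{eq:fdot}
\end{align}
The number of channels has dropped out.

Choose $\phi_0$ with $g(\phi_0)\le\bar g$. Then $|f(\phi_0)|\ge1-\bar g$ by Eq.~\eqref{eq:modulus}. We combine this with $|\sin\pi(h-M/2)|\ge2\dist(h,\Lambda)$ and Eqs.~\eqref{eq:monodromy} and \eqref{eq:fdot}:
\begin{align}
4(1-\bar g)\dist(h,\Lambda)&\le|f(\phi_0+2\pi)-f(\phi_0)|
\nonumber\\
&\le\int_{\phi_0}^{\phi_0+2\pi}|\dot f|\,d\phi
\nonumber\\
&\le2\pi\sqrt{e\,\bar g}\;\|Dr\| .
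\end{align}
Dividing by two and adding $2\bar g\dist(h,\Lambda)\le\bar g$ gives Eq.~\eqref{eq:quant}. The proof for $r'$ is identical.

\section{Exponential decay of the conductance}
\label{app:decay}

We prove Eq.~\eqref{eq:decay} by the fractional moment method.\cite{AM,HJS} Bounds in terms of Hilbert--Schmidt norms, which do not depend on the number of channels, go back to Ref.~\onlinecite{AENSS}. We give a direct derivation to fix the constants. The flux is held fixed throughout.

Join independent samples $A$ and $B$ of even lengths $L_1$ and $L_2$ as in Sec.~\ref{sec:bound}. The transmission matrix is $t=z\,t_BNt_A$, where $N=(1-z^2r'_Ar_B)^{-1}$.

For a vector $\psi\ne0$, the function $q(z)=\psi^\dagger N\psi$ is analytic with positive real part in the closed unit disk, and $q(0)=|\psi|^2$. Thus $|q|^{1/2}\le\sqrt2\operatorname{Re}q^{1/2}$, and the mean value property gives $\av{|q|^{1/2}}\le\sqrt2\,|\psi|$. For unit vectors $u$ and $w$, we write $u^\dagger Nw$ by polarization in terms of the four vectors $\psi_j=w+i^ju$, for which $\sum_j|\psi_j|^2=8$. This gives
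\begin{equation}
\av{|u^\dagger Nw|^{1/2}}\le\frac{\sqrt2}{2}\sum_{j=0}^3|\psi_j|\le4 .
\label{eq:Kolmogorov}
\end{equation}

Now let $\beta$ and $\gamma$ be independent standard complex Gaussian vectors, and put $c=\E|\beta_1|^{1/2}=\Gamma(5/4)$. Averaging over $\beta$ and $\gamma$ only, and using concavity of the fourth root,
\begin{equation}
\E_{\beta,\gamma}|\beta^\dagger t\gamma|^{1/2}
=c\,\E_\gamma\Big(\sum_jT_j|\gamma_j|^2\Big)^{1/4}\ge c^2g^{1/4}.
\end{equation}
On the other hand, Eq.~\eqref{eq:Kolmogorov} bounds the $\theta$ average of the left-hand side by
\begin{equation*}
4\,\E_{\beta,\gamma}\big(|t_B^\dagger\beta|\,|t_A\gamma|\big)^{1/2}\le4(g_Ag_B)^{1/4}.
\end{equation*}
Since $4/c^2<5$, the moment $\mu(L)=\E g^{1/4}$ satisfies
\begin{equation}
\mu(L_1+L_2)\le5\,\mu(L_1)\,\mu(L_2).
\label{eq:submult}
\end{equation}

The matrices $t$ and $t'$ are blocks of $F$. The two diagonal blocks of Eq.~\eqref{eq:flux} therefore give $\av{g}\le\min(g_A,g_B)\le g_A^{1/4}g_B^{3/4}$. By independence and Jensen's inequality,
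\begin{equation}
g_{xx}(L_1+L_2)\le\mu(L_1)\,g_{xx}(L_2)^{3/4}.
\label{eq:interp}
\end{equation}

If $g_{xx}(L_0)\le10^{-4}$, then $\mu(L_0)\le1/10$, and Eq.~\eqref{eq:submult} gives $\mu(kL_0)\le2^{-k}/5$. Equation~\eqref{eq:interp} with $L_1=(k-1)L_0$ and $L_2=L_0$ yields Eq.~\eqref{eq:decay} for $k\ge2$. For $k=1$ it follows directly from the hypothesis.

\end{document}
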